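\documentclass[a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=30mm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\coker}{coker}

\begin{document}
\title[A short proof of the homotopy classification]{A short proof of the
homotopy classification of\\ $4$-manifolds with $3$-manifold fundamental group}
\author{Claude}
\date{Autonomous unpublished manuscript}

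\begin{abstract}
Hillman, Kasprowski, Powell, and Ray proved that the quadratic $2$-type is a
complete homotopy invariant of closed $4$-manifolds whose fundamental group is a
$3$-manifold group, under an admissibility condition on the torsion. We give a
short proof of their theorem, which also applies to finite Poincar\'e complexes.
We exhibit the Postnikov $2$-type as a retract of a twisted product whose fourth
homology is detected by cap products.
\end{abstract}
\maketitle

\section{Introduction}

By theorems of Whitehead and Milnor~\cite{Whi49,Mil58}, a closed, simply
connected $4$-manifold is determined up to homotopy equivalence by its
intersection form. To account for a fundamental group, Hambleton and
Kreck~\cite{HK88} introduced the \emph{quadratic $2$-type}
\[Q(M):=(\pi_1(M),\pi_2(M),k_M,w_M,\lambda_M)\]
of a closed, based, locally oriented $4$-manifold $M$. Its last three entries are
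the $k$-invariant $k_M\in H^3(\pi_1(M);\pi_2(M))$, the orientation character, and
the equivariant intersection form on $\pi_2(M)$. An \emph{isomorphism}
$Q(M)\to Q(M')$ is an isomorphism of fundamental groups together with a
compatible isomorphism of second homotopy modules, preserving these three
entries.

The quadratic $2$-type is known to be a complete invariant of oriented
$4$-manifolds for several families of finite groups~\cite{HK88,KNR22,KPR24}.
Hillman treated free groups~\cite{Hil04}, and $PD_3$-groups equipped with their
own orientation character~\cite{Hil23}. Hillman, Kasprowski, Powell, and
Ray~\cite{HKPR25} then dealt with the following class.

\begin{definition}
Let $Y=Y_1\#\cdots\#Y_n$ be a closed $3$-manifold, not necessarily orientable,
with prime summands $Y_i$. Let $\pi:=\pi_1(Y)$ and let $w\colon\pi\to\{\pm1\}$ be
any homomorphism. The pair $(\pi,w)$ is \emph{admissible} if $w$ is trivial on
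all elements of finite order, and each $Y_i$ has torsion-free fundamental group,
is a lens space, or is $S^1\times\RP^2$.
\end{definition}

The purpose of this article is to give a short proof of their main
result~\cite[Theorem~1.4]{HKPR25}.

\begin{theorem}\label{thm:main}
Let $(\pi,w)$ be admissible. Let $M$ and $M'$ be closed, locally oriented
$4$-manifolds, or more generally $PD_4$-complexes, whose fundamental groups and
orientation characters are both isomorphic to $(\pi,w)$. Then each isomorphism
$Q(M)\to Q(M')$ is induced by a homotopy equivalence preserving basepoints and
local orientations. Hence such a homotopy equivalence exists exactly when
$Q(M)\cong Q(M')$.
\end{theorem}

As in~\cite{HKPR25}, we start from a theorem of Baues and Bleile, which reduces
the problem to showing that $[M]$ and $[M']$ have the same image in
$H_4(B;\Z^w)$, where $B$ is the common Postnikov $2$-type. In
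\cite[Sections~3--8]{HKPR25} this is achieved by computing $\pi_2(M)$ stably,
bounding the kernels of two maps out of $\Z^w\otimes_{\Z\pi}H_4(\wt B)$, and
proving a lifting property for each kind of prime factor and then for free
products. That argument relies on modified surgery and on the stable splitting of
$4$-manifolds into connected sums. We need none of these steps, and argue as
follows.
\begin{enumerate}
\item Poincar\'e duality in $Y$ and in $M$ produces one class $u\in H^2(B;J)$
from which all degree two classes arise by change of coefficients. Here $J$ is
the sum of a twisted augmentation ideal and a free module.
\item Using $u$, we show that $B$ is a retract of a $K(J,2)$-bundle $E$ over the
$2$-type of an explicit complex.
\item Classes in $H_4(E;\Z^w)$ are detected by cap products with degree two
classes. For the fundamental classes, the relevant cap products are determined by
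the intersection form.
\end{enumerate}

\begin{remark}
Several ingredients come from earlier work. Proposition~\ref{prop:gamma} is
essentially known. It goes back to \cite[Lemma~2.3]{HK88}, and was developed for
infinite groups in \cite[Theorem~1]{Hil21}, \cite{Hil23}, Hambleton's work on
strongly torsionless modules \cite[Section~6]{Ham23}, and
\cite[Section~6]{HKPR25}. We include a brief proof. The interplay between
$k$-invariants and the fundamental class is studied in~\cite{KPT22}. The module
$\pi_2(E)$ is modelled on the stable description of $\pi_2(M)$ by $\ker d_2$ and
$\coker d^2$ in \cite[Proposition~2.4]{HK88} and \cite{KPT22}, and on Plotnick's
computation for spun $3$-manifolds~\cite{Plo86}. The mapping tori in
Lemma~\ref{lem:ZZ2} and the periodicity argument in Lemma~\ref{lem:X} also appear
in \cite[Section~3]{HKPR25}. Closest to step~(2) is work of Pavlov~\cite{Pav26},
who maps $B$ to the $2$-type of a $2$-complex when $[M]$ vanishes in group
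homology, and studies $2$-types with zero $k$-invariant, in order to verify the
criteria of~\cite{HKPR25}. Our contribution is the use of the class $u$ and the
retraction to bypass those criteria.
\end{remark}

\subsection*{Conventions and notation}
Spaces are connected, based, and of the homotopy type of CW complexes. A
\emph{$PD_4$-complex} is a finite Poincar\'e complex with a chosen fundamental
class $[M]\in H_4(M;\Z^w)$. A closed, locally oriented topological $4$-manifold
is homotopy equivalent to one \cite[Theorem~3.17]{FNOP25}. A \emph{$2$-type} is a
space with $\pi_i=0$ for $i\geq3$. A space \emph{over $\pi$} has its fundamental
group identified with $\pi$, and maps over $\pi$ respect these identifications.
Every classifying map to $B\pi$ is called $c$.

Put $\Lambda:=\Z\pi$, with augmentation ideal $I$. Modules are left
$\Lambda$-modules, and $\otimes$ is taken over $\Z$ with the diagonal action. For
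a character $v\colon\pi\to\{\pm1\}$ put $N^v:=N\otimes\Z^v$, and note that
$\Lambda^v\cong\Lambda$. We write $N_w:=\Z^w\otimes_\Lambda N$.

For a finite wedge, the Mayer--Vietoris sequence shows that homology and
cohomology with any local coefficients split over the summands in degrees at
least two, and that $\bigoplus_iH_1(Z_i;N)\to H_1(\bigvee_iZ_i;N)$ is injective.

\subsection*{Outline}
Section~\ref{sec:general} recalls standard facts and Section~\ref{sec:gamma}
proves the algebraic input. Section~\ref{sec:3mfd} constructs the class $u$ and
the explicit complex. Section~\ref{sec:retract} gives the retraction and the
detection result, and Section~\ref{sec:proof} proves Theorem~\ref{thm:main}.

\section{General facts about $2$-types}\label{sec:general}

This section collects the background results. The group $\pi$ and the character
$w$ are arbitrary here.

\subsection{The image of the fundamental class}

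\begin{theorem}[{\cite[Theorem~3.1]{BB08}}]\label{thm:BB}
Let $M$ and $M'$ be $PD_4$-complexes over $\pi$ with orientation character $w$.
Let $f\colon M\to B$ and $f'\colon M'\to B$ be $3$-connected maps over $\pi$ to a
$2$-type. If $f_*[M]=f'_*[M']\in H_4(B;\Z^w)$, then there is a based homotopy
equivalence $h\colon M\to M'$ with $h_*[M]=[M']$ and $f'\circ h\simeq f$.
\end{theorem}

\subsection{$k$-invariants}
For a space $Z$ over $\pi$ and a module $N$, the spectral sequence of
$\wt Z\to Z\to B\pi$ gives the classical exact sequence~\cite{EM49}
\begin{equation}\label{eq:hopf}
0\to H^2(\pi;N)\xrightarrow{c^*}H^2(Z;N)\xrightarrow{\ev}
\Hom_\Lambda(\pi_2(Z),N)\xrightarrow{\theta\mapsto\theta_*k_Z}
H^3(\pi;N)\xrightarrow{c^*}H^3(Z;N).
\end{equation}
In particular $c^*k_Z=0$. A homomorphism $\theta\colon\pi_2(Z)\to\pi_2(Z')$
\emph{preserves $k$-invariants} if $\theta_*k_Z=k_{Z'}$. By \eqref{eq:hopf}, such
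a $\theta$ exists if and only if $c^*k_{Z'}=0\in H^3(Z;\pi_2(Z'))$. Maps over
$\pi$ induce such homomorphisms. Conversely, if $Z'$ is a $2$-type, then every
such $\theta$ is induced by a map $Z\to Z'$ over $\pi$~\cite{MW50}.

\begin{lemma}\label{lem:cap}
Let $M$ be a $PD_4$-complex over $\pi$ with orientation character $w$, and let
$k\in H^3(\pi;N)$. Then $c^*k=0\in H^3(M;N)$ if and only if $k\cap c_*[M]=0$.
\end{lemma}

\begin{proof}
The isomorphisms $H^3(M;N)\cong H_1(M;N^w)\cong H_1(\pi;N^w)$ take $c^*k$ to
$k\cap c_*[M]$.
\end{proof}

\subsection{The functor $\Gamma$}
For a free abelian group $A$, let $\Gamma(A)\subseteq A\otimes A$ be the subgroup
of symmetric tensors. We have $H_3(K(A,2))=0$, and the diagonal map identifies
$H_4(K(A,2))$ with $\Gamma(A)\subseteq H_2\otimes H_2$, naturally in
$A$~\cite{Whi50}. So if $Z$ is a $2$-type over $\pi$ and $\pi_2(Z)$ is free
abelian, the universal covering induces a map
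$\varphi\colon\Gamma(\pi_2(Z))_w\to H_4(Z;\Z^w)$. For $\alpha\in H^2(Z;N)$,
naturality of the cap product gives
\begin{equation}\label{eq:square}
\langle\alpha,\alpha\cap\varphi(y)\rangle
=(\ev\alpha\otimes\ev\alpha)(y)\in(N\otimes N)_w.
\end{equation}

\section{Injectivity for $\Gamma$ of an augmentation ideal}\label{sec:gamma}

In this section we show that the right hand side of \eqref{eq:square} detects $y$
for the modules that we will meet. Let $v$ be a character and let $m\geq0$. Put
$J:=I^v\oplus\Lambda^{\oplus m}$ and $F_0:=\Lambda^{\oplus(m+1)}$. Twisting the
augmentation sequence by $v$ and adding a free summand gives an exact sequence
\begin{equation}\label{eq:J}
0\to J\xrightarrow{j}F_0\xrightarrow{\varepsilon}\Z^v\to0.
\end{equation}

\begin{proposition}\label{prop:gamma}
Suppose that $w$ is trivial on elements of order two. Let $A$ be a direct summand
of $J$, and let $\theta\colon A\to F$ be any embedding in a free module. Then
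$\theta\otimes\theta\colon\Gamma(A)_w\to(F\otimes F)_w$ is injective.
\end{proposition}

\begin{proof}
First, $\Gamma(F_0)_w\to(F_0\otimes F_0)_w$ is injective. Indeed, write
$F_0=\Z[S]$ for a free $\pi$-set $S$. Then $\pi$ permutes the $\Z$-basis of
$\Gamma(F_0)$ consisting of the elements $s\otimes s$ and
$s\otimes t+t\otimes s$ with $s\neq t$. The stabilisers have order at most two,
so $w$ is trivial on them. Hence $\Gamma(F_0)_w$ is free abelian with one
generator for each orbit, and $(F_0\otimes F_0)_w$ is free abelian with one
generator for each orbit in $S\times S$. The images of the generators of
$\Gamma(F_0)_w$ have disjoint supports. They are nonzero, since if some $g\in\pi$
interchanges $s$ and $t$ then $w(g)=1$, and $s\otimes t+t\otimes s$ maps to twice
a generator.

Next consider $1\otimes\varepsilon\colon\Gamma(F_0)\to F_0\otimes\Z^v$. Its
kernel consists of the symmetric tensors in $F_0\otimes J$, so equals
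$\Gamma(J)$. It is onto: if $\varepsilon(e)=1$, then $e\otimes e\mapsto e$ and
$a\otimes e+e\otimes a\mapsto a$ for $a\in J$. Since $F_0\otimes\Z^v$ is a free
module, $\Gamma(J)$ is a direct summand of $\Gamma(F_0)$, and therefore so is
$\Gamma(A)$. This proves the proposition for the embedding $j|_A$.

Finally, the functors $(F\otimes-)_w$ and $(-\otimes F_0)_w$ are exact. So the
maps
\[\theta\otimes\theta,\qquad\theta\otimes1,\qquad\theta\otimes j,\qquad
1\otimes j,\qquad j\otimes j\]
all have the same kernel on $(A\otimes A)_w$, as one sees by comparing each with
the next.
\end{proof}

\section{Constructions for admissible $3$-manifold groups}\label{sec:3mfd}

From now on $(\pi,w)$ is admissible, and $M$ is a $PD_4$-complex over $\pi$ with
orientation character $w$. Let $w_Y$ be the orientation character of $Y$, and put
$v:=ww_Y$. We first construct the class $u$, and then a complex $X$ whose
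$k$-invariant carries the same information as that of $M$.

\subsection{A universal class in degree two}

\begin{lemma}\label{lem:universal}
There are $m\geq0$ and $u\in H^2(M;J)$, where $J=I^v\oplus\Lambda^{\oplus m}$,
with the following property. For every module $N$, each class in $H^2(M;N)$
equals $s_*u$ for some $s\in\Hom_\Lambda(J,N)$.
\end{lemma}

\begin{proof}
Let $Y_0$ be $Y$ minus an open ball. It is homotopy equivalent to a finite
$2$-complex, so there is a map $Y_0\to M$ over $\pi$. The cokernel of
$\pi_2(Y_0)\to\pi_2(M)$ is $H_2(M,Y_0;\Lambda)$. This is finitely generated,
because the relative chain complex is finite and has no homology in lower
degrees. So for some $m$ we obtain a $2$-connected map
$K:=Y_0\vee\bigvee^mS^2\to M$. Lefschetz duality and excision give
\[H_2(Y_0;N^w)\cong H^1(Y_0,\partial Y_0;N^v)\cong H^1(Y,*;N^v)
\cong\Hom_\Lambda(I,N^v)=\Hom_\Lambda(I^v,N).\]
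Each sphere contributes a further summand $\Hom_\Lambda(\Lambda,N)$ to
$H_2(K;N^w)$. We therefore have a surjection
\[\Hom_\Lambda(J,N)\cong H_2(K;N^w)\twoheadrightarrow H_2(M;N^w)\cong H^2(M;N),\]
natural in $N$. Let $u$ be the image of the identity of $J$.
\end{proof}

We fix $J$ and $u$, together with the sequence \eqref{eq:J}.

\subsection{The prime factors}
Put $G_i:=\pi_1(Y_i)$, so that $B\pi=\bigvee_iBG_i$. A closed prime $3$-manifold
with torsion-free fundamental group is a homotopy sphere, an $S^2$-bundle over
$S^1$, or aspherical \cite[Chapters~3 and~4]{Hem76}. Thus each index $i$ has one
of four types:
\begin{enumerate}[(a)]
\item $G_i$ is trivial or infinite cyclic;
\item $Y_i$ is aspherical;
\item $G_i$ is nontrivial finite cyclic, and $w$ is trivial on it;
\item $Y_i=S^1\times\RP^2$, and $w$ is trivial on the second factor of
$G_i=\Z\times\Z/2$.
\end{enumerate}
For the first three types $H_4(G_i;\Z^w)=0$. About the last we need the
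following.

\begin{lemma}\label{lem:ZZ2}
For $i$ of type \textup{(d)}, both $H_4(G_i;\Z^w)$ and $H_3(G_i;\Z^{w_Y})$ have
order two. If $k\in H^3(G_i;N)$ has zero cap product with the generator of
$H_4(G_i;\Z^w)$, then $k=0$.
\end{lemma}

\begin{proof}
The Wang sequence identifies the two groups with $H_3(\Z/2;\Z)$ and
$H_2(\Z/2;\Z^-)$ respectively, where $\Z^-$ is the sign module. Let $T$ be the
mapping torus of the identity of $\RP^3$ if $w$ is trivial on $G_i$, and of a
reflection of $\RP^3$ otherwise. Then $T$ has fundamental group $G_i$ and
orientation character $w$, and $\pi_2(T)=0$. By hypothesis $k\cap c_*[T]=0$, so
$c^*k=0\in H^3(T;N)$ by Lemma~\ref{lem:cap}. Now \eqref{eq:hopf} for $T$ gives
$k=0$.
\end{proof}

\subsection{A model complex}
Write $c_*[M]=\sum_i\mu_i$ with $\mu_i\in H_4(G_i;\Z^w)$. Call $i$
\emph{essential} if $\mu_i\neq0$, which can only happen in type~(d). For
essential $i$ put $X_i:=BG_i$. For the other $i$, let $X_i$ be the following
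finite complex of dimension at most two, according to the type of $i$:
\begin{enumerate}[(a)]
\item a point or a circle;
\item a spine of $Y_i$ minus an open ball;
\item the $2$-skeleton of the standard infinite lens space $BG_i$;
\item the $2$-skeleton of $S^1\times\RP^\infty$ with its product cell structure.
\end{enumerate}
Then $X:=\bigvee_iX_i$ is a space over $\pi$.

\begin{lemma}\label{lem:X}
The complex $X$ has the following properties.
\begin{enumerate}[\upshape(i)]
\item\label{X:module} The module $\pi_2(X)$ is a direct summand of
$I\oplus\Lambda^{\oplus n}$, and $H_3(X;\Lambda)=0$.
\item\label{X:class} There are a free module $F$ and a class $\beta\in H^2(X;F)$
such that $\ev\beta$ is injective.
\item\label{X:maps} There are homomorphisms $a\colon\pi_2(M)\to\pi_2(X)$ and
$b\colon\pi_2(X)\to\pi_2(M)$, both of which preserve $k$-invariants.
\end{enumerate}
\end{lemma}

\begin{proof}
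\ref{X:module} Each $X_i$ is aspherical or has dimension at most two, so
$H_3(X;\Lambda)=0$. Splitting $H_2(X;\Lambda)$ and $H_1(X,*;\Lambda)$ over the
wedge summands gives
\[\pi_2(X)\cong\bigoplus_i\Lambda\otimes_{\Z G_i}\pi_2(X_i)
\quad\text{and}\quad I\cong\bigoplus_i\Lambda\otimes_{\Z G_i}IG_i,\]
where $IG_i$ is the augmentation ideal of $G_i$. So it suffices to see that each
$\pi_2(X_i)$ is $0$, $\Z G_i$, or $IG_i$. It is zero if $i$ is essential or of
type~(a). In type~(b) it is free on the boundary sphere. In the remaining cases
the standard cell structure on $BG_i$ gives a free resolution of $\Z$ with
$d_4=d_2$, whence
$\pi_2(X_i)=\ker d_2\cong\coker d_4=\coker d_2\cong IG_i$.

\ref{X:class} Let $X_0$ be the wedge of the inessential $X_i$, and let
$F:=C_2(X_0;\Lambda)$. The identity of $F$ is a $2$-cocycle on $X_0$. Extend it
by zero over the other summands. Its evaluation is the inclusion
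$\pi_2(X)=H_2(X_0;\Lambda)\subseteq F$.

\ref{X:maps} By construction $c_*[M]=c_*\xi$ for some $\xi\in H_4(X;\Z^w)$. Hence
$k_X\cap c_*[M]=c_*(c^*k_X\cap\xi)=0$. By Lemma~\ref{lem:cap} the class $k_X$
pulls back to zero on $M$, so $a$ exists by \eqref{eq:hopf}.

Lemma~\ref{lem:cap} also gives $k_M\cap c_*[M]=0$. This element is the image of
$(k_M|_{G_i}\cap\mu_i)_i$ under the injection
$\bigoplus_iH_1(G_i;\pi_2(M)^w)\to H_1(\pi;\pi_2(M)^w)$. So $k_M|_{G_i}=0$ for
every essential $i$, by Lemma~\ref{lem:ZZ2}. The other $X_i$ have no cohomology
in degree three. Thus $k_M$ pulls back to zero on $X$, and $b$ exists by
\eqref{eq:hopf}.
\end{proof}

\section{The Postnikov $2$-type as a retract}\label{sec:retract}

In this section we replace the $2$-type of $M$ by a space whose fourth homology
is easy to understand. Let $f\colon M\to B$ and $X\to P$ be $3$-connected maps
over $\pi$ to $2$-types. These maps induce isomorphisms on $\pi_2$, $H_2$, and
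$H^2$, with any coefficients, and we treat them as identifications.

Let $\pi$ act on the functorial simplicial model of $K(J,2)$ through its action
on $J$, and put
\[E:=\big(\wt P\times K(J,2)\big)/\pi.\]
This is a $2$-type over $\pi$ with $\pi_2(E)=\pi_2(X)\oplus J$. The projection
$p\colon E\to P$ is a $K(J,2)$-bundle, and the basepoint of the fibre gives a
section $P\subseteq E$. The section shows that $k_E=(k_X,0)$.

\subsection{The retraction}

\begin{proposition}\label{prop:retract}
There is a map $g\colon B\to E$ over $\pi$ that has a left homotopy inverse. In
particular $g_*$ is injective on $H_4(B;\Z^w)$.
\end{proposition}

\begin{proof}
Take $a$ and $b$ from Lemma~\ref{lem:X}. The endomorphism $1-ba$ of $\pi_2(M)$
kills $k_M$, so by \eqref{eq:hopf} it is the evaluation of a class in
$H^2(M;\pi_2(M))$. By Lemma~\ref{lem:universal} this class is $s_*u$ for some
$s\colon J\to\pi_2(M)$. Therefore the composition
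\[\pi_2(B)\xrightarrow{(a,\,\ev u)}\pi_2(X)\oplus J\xrightarrow{b+s}\pi_2(B)\]
is the identity. Since $(\ev u)_*k_M=0$ by \eqref{eq:hopf}, both homomorphisms
preserve $k$-invariants. They are thus induced by maps $g\colon B\to E$ and
$E\to B$ over $\pi$, whose composition is a homotopy equivalence by Whitehead's
theorem.
\end{proof}

\subsection{Detection by cap products}

\begin{proposition}\label{prop:detect}
Suppose that $z\in H_4(E;\Z^w)$ satisfies the following conditions.
\begin{enumerate}[\upshape(1)]
\item\label{det:1} We have $\alpha\cap z=0$ for all $\alpha\in H^2(E;\Lambda)$.
\item\label{det:2} We have $p_*(\alpha\cap z)=0$ for all modules $N$ and all
$\alpha\in H^2(E;N)$.
\end{enumerate}
Then $z=0$.
\end{proposition}

\begin{proof}
We first show that $p_*z=0$. By \ref{det:2}, the class $p_*z$ has zero cap
product with every degree two class on $P$. Let $C_*$ be a free resolution of
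$\Z$ and let $\kappa\in H^2(\pi;R)$ be the class of the extension
$0\to R\to C_1\to C_0\to\Z\to0$. By dimension shifting,
$\kappa\cap-\colon H_4(\pi;\Z^w)\to H_2(\pi;R^w)$ is an isomorphism. Since
$c^*\kappa\cap p_*z=0$, it follows that $c_*p_*z=0$.

The pair $(P,X)$ is $3$-connected, so $H_4(P,X;\Z^w)=H_4(P,X;\Lambda)_w$.
Moreover $H_4(P;\Lambda)\to H_4(P,X;\Lambda)$ is onto, because
$H_3(X;\Lambda)=0$. Hence $p_*z$ is the sum of some $\varphi(y)$, with
$y\in\Gamma(\pi_2(X))_w$, and the image of some $\xi\in H_4(X;\Z^w)$. The map
$c_*$ vanishes on the image of $\varphi$. It is injective on $H_4(X;\Z^w)$, which
is the sum of the $H_4(G_i;\Z^w)$ over essential $i$. So $\xi=0$ and
$p_*z=\varphi(y)$. For the class $\beta$ of Lemma~\ref{lem:X}\,\ref{X:class} we
have $\beta\cap p_*z=0$, so $(\ev\beta\otimes\ev\beta)(y)=0$ by
\eqref{eq:square}. By Lemma~\ref{lem:X}\,\ref{X:module}, we may apply
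Proposition~\ref{prop:gamma} to $\pi_2(X)$, with trivial twisting. This gives
$y=0$, and so $p_*z=0$.

Now let $\iota\in H^2(E,P;J)$ be the class restricting to the fundamental class
of the fibre. The fibre has reduced homology $0,0,J,0,\Gamma(J)$ in degrees
$0,\dots,4$. So the Serre spectral sequence of the pair $(E,P)$ over $P$ gives an
exact sequence
\[\Gamma(J)_w\xrightarrow{\ \varphi\ }H_4(E,P;\Z^w)
\xrightarrow{p_*(\iota\,\cap\,-)}H_2(P;J^w).\]
To identify the second map, use $C_*(\wt E,\wt P)\simeq C_*(\wt P)\otimes D_*$,
where $D_*$ is the reduced chain complex of $K(J,2)$, which vanishes below degree
two. The edge homomorphism and $p_*(\iota\cap-)$ are both induced by the
projection $D_2\to H_2(D_*)=J$.

By \ref{det:2}, there is $y'\in\Gamma(J)_w$ such that $z-\varphi(y')$ vanishes in
$H_4(E,P;\Z^w)$. This difference therefore comes from the section. It is also
killed by $p_*$, since $p_*z=0$ and $\varphi(y')$ comes from the fibre. Hence
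$z=\varphi(y')$. Finally, apply \ref{det:1} to the coordinates of
$j_*\iota\in H^2(E;F_0)$, whose evaluation restricts to $j$ on $J$. By
\eqref{eq:square} we obtain $(j\otimes j)(y')=0$, and
Proposition~\ref{prop:gamma} gives $y'=0$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

It remains to check that the difference of the two fundamental classes satisfies
the conditions of Proposition~\ref{prop:detect}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix an isomorphism $Q(M)\to Q(M')$. Regard $M$ as a space over $\pi$ with
orientation character $w$, and use the isomorphism to do the same for $M'$. Keep
the notation of Sections~\ref{sec:3mfd} and~\ref{sec:retract} for $M$. Since the
isomorphism preserves $k$-invariants, there is a $3$-connected map
$f'\colon M'\to B$ over $\pi$ such that $(f'_*)^{-1}\circ f_*$ is the given map on
$\pi_2$. Put
\[x:=f_*[M]-f'_*[M']\in H_4(B;\Z^w).\]
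By Theorem~\ref{thm:BB} it suffices to show that $x=0$. Note that, for every
module $N$, the cap products with $f_*[M]$ and with $f'_*[M']$ are both
isomorphisms $H^2(B;N)\to H_2(B;N^w)$.

\medskip\noindent\emph{Step 1: $\alpha\cap x=0$ for all
$\alpha\in H^2(B;\Lambda)$.}
Let $D,D'\colon H^2(B;\Lambda)\to H_2(B;\Lambda^w)\cong\pi_2(B)$ be the two cap
product isomorphisms. The adjoints of the two intersection forms are
$\ev\circ D^{-1}$ and $\ev\circ(D')^{-1}$, and these agree by hypothesis. By
\eqref{eq:hopf}, the kernel of $\ev$ is $H^2(\pi;\Lambda)$, which embeds in
$H^2(Y;\Lambda)\cong H_1(Y;\Lambda^{w_Y})=0$. So $D=D'$.

\medskip\noindent\emph{Step 2: with $r:=p\circ g\colon B\to P$, we have
$r_*(\alpha\cap x)=0$ for all $N$ and all $\alpha\in H^2(B;N)$.}
By Lemma~\ref{lem:universal} and naturality in $N$, we need only consider
$\alpha=u$. We show that each component of
\[r_*(u\cap x)\in H_2(P;J^w)=\bigoplus_iH_2(X_i;J^w)\]
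vanishes.

Suppose that $i$ is inessential. Then
$j_*\colon H_2(X_i;J^w)\to H_2(X_i;F_0^w)$ is injective, because $X_i$ has no
$3$-cells. By Step~1, $j_*r_*(u\cap x)=r_*(j_*u\cap x)=0$. So the $i$th component
is zero.

Suppose that $i$ is essential. Since $vw=w_Y$, the sequence \eqref{eq:J} and
Lemma~\ref{lem:ZZ2} give
\[H_2(X_i;J^w)=H_2(G_i;J^w)\cong H_3(G_i;\Z^{w_Y})\cong\Z/2.\]
Let $\rho\colon H_2(B;J^w)\to H_2(G_i;J^w)$ be the $i$th component of $r_*$. It
is also the $i$th component of $c_*$, so it is onto. By Poincar\'e duality and
Lemma~\ref{lem:universal}, every element of $H_2(B;J^w)$ has the form
$s_*(u\cap f_*[M])$ for an endomorphism $s$ of $J$. As $\rho$ commutes with
$s_*$, it follows that $\rho(u\cap f_*[M])\neq0$. The same argument shows that
$\rho(u\cap f'_*[M'])\neq0$. Two nonzero elements of $\Z/2$ are equal, so
$\rho(u\cap x)=0$. This completes Step~2.

\medskip
Now put $z:=g_*x$. Since $\alpha\cap z=g_*(g^*\alpha\cap x)$, Steps~1 and~2 give
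conditions \ref{det:1} and \ref{det:2} of Proposition~\ref{prop:detect}. Hence
$z=0$, and then $x=0$ by Proposition~\ref{prop:retract}.
\end{proof}

\begin{thebibliography}{HKPR25}

\bibitem[BB08]{BB08} H.~J. Baues and B.~Bleile, \emph{Poincar\'e duality
complexes in dimension four}, Algebr. Geom. Topol. \textbf{8} (2008), 2355--2389.

\bibitem[EM49]{EM49} S.~Eilenberg and S.~MacLane, \emph{Homology of spaces with
operators. II}, Trans. Amer. Math. Soc. \textbf{65} (1949), 49--99.

\bibitem[FNOP25]{FNOP25} S.~Friedl, M.~Nagel, P.~Orson, and M.~Powell, \emph{The
foundations of four-manifold theory in the topological category}, NYJM Monogr.,
vol.~6, 2025.

\bibitem[Ham23]{Ham23} I.~Hambleton, \emph{A stability range for topological
$4$-manifolds}, Trans. Amer. Math. Soc. \textbf{376} (2023), 8769--8793.

\bibitem[Hem76]{Hem76} J.~Hempel, \emph{$3$-Manifolds}, Ann. of Math. Stud.,
vol.~86, Princeton Univ. Press, 1976.

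\bibitem[Hil04]{Hil04} J.~A. Hillman, \emph{$PD_4$-complexes with free
fundamental group}, Hiroshima Math. J. \textbf{34} (2004), 295--306.

\bibitem[Hil21]{Hil21} J.~A. Hillman, \emph{$PD_4$-complexes and $2$-dimensional
duality groups}, 2019--20 MATRIX Annals, Springer, 2021, pp.~57--109.

\bibitem[Hil23]{Hil23} J.~A. Hillman, \emph{Homotopy types of $4$-manifolds with
$3$-manifold fundamental groups}, arXiv:2307.15292 (2023).

\bibitem[HK88]{HK88} I.~Hambleton and M.~Kreck, \emph{On the classification of
topological $4$-manifolds with finite fundamental group}, Math. Ann.
\textbf{280} (1988), 85--104.

\bibitem[HKPR25]{HKPR25} J.~Hillman, D.~Kasprowski, M.~Powell, and A.~Ray,
\emph{Homotopy classification of $4$-manifolds with $3$-manifold fundamental
group}, arXiv:2508.07504 (2025).

\bibitem[KNR22]{KNR22} D.~Kasprowski, J.~Nicholson, and B.~Ruppik, \emph{Homotopy
classification of $4$-manifolds whose fundamental group is dihedral}, Algebr.
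Geom. Topol. \textbf{22} (2022), 2915--2949.

\bibitem[KPR24]{KPR24} D.~Kasprowski, M.~Powell, and B.~Ruppik, \emph{Homotopy
classification of $4$-manifolds with finite abelian $2$-generator fundamental
groups}, Math. Proc. Cambridge Philos. Soc. \textbf{177} (2024), 263--283.

\bibitem[KPT22]{KPT22} D.~Kasprowski, M.~Powell, and P.~Teichner,
\emph{Four-manifolds up to connected sum with complex projective planes}, Amer.
J. Math. \textbf{144} (2022), 75--118.

\bibitem[Mil58]{Mil58} J.~Milnor, \emph{On simply connected $4$-manifolds},
Symposium internacional de topolog\'{\i}a algebraica, UNAM and UNESCO, Mexico
City, 1958, pp.~122--128.

\bibitem[MW50]{MW50} S.~MacLane and J.~H.~C. Whitehead, \emph{On the $3$-type of
a complex}, Proc. Nat. Acad. Sci. U.S.A. \textbf{36} (1950), 41--48.

\bibitem[Pav26]{Pav26} K.~V. Pavlov, \emph{Homotopy classification of
$4$-manifolds with fundamental group $\Z/p\rtimes\Z$}, arXiv:2608.03245 (2026).

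\bibitem[Plo86]{Plo86} S.~P. Plotnick, \emph{Equivariant intersection forms,
knots in $S^4$, and rotations in $2$-spheres}, Trans. Amer. Math. Soc.
\textbf{296} (1986), 543--575.

\bibitem[Whi49]{Whi49} J.~H.~C. Whitehead, \emph{On simply connected,
$4$-dimensional polyhedra}, Comment. Math. Helv. \textbf{22} (1949), 48--92.

\bibitem[Whi50]{Whi50} J.~H.~C. Whitehead, \emph{A certain exact sequence}, Ann.
of Math. (2) \textbf{52} (1950), 51--110.

\end{thebibliography}
\end{document}
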